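\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\1}{{\bf 1}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\rd}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the Gaussian two--sided bound for SDEs with unbounded and path--dependent drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taguchi and Tanaka showed that an SDE with a path--dependent drift of sub--linear growth, and a bounded, uniformly elliptic and H\"older continuous diffusion coefficient, has a continuous probability density function with a Gaussian two--sided bound.
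We give a short proof of this theorem, in a slightly stronger form.
We split the Girsanov density along dyadic times approaching the terminal time.
The Markov property and H\"older's inequality then turn the density of the solution into a geometrically convergent series.
Continuity and both bounds follow without pinned diffusions, without the Kolmogorov equation and without any derivative of the driftless transition density.
We also recover the two representations of the density and its H\"older continuity.\\
\textbf{2020 Mathematics Subject Classification}: 60H10; 60J60; 35K08\\
\textbf{Keywords}: Probability density function; Maruyama--Girsanov theorem; Gaussian two--sided bound; Path--dependent drift; Dyadic decomposition
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the $d$-dimensional stochastic differential equation (SDE)
\begin{align}\label{SDE_1}
	\rd X_t^x=b(t,X^x)\rd t+\sigma(t,X_t^x)\rd W_t,\quad t\in[0,T],\quad X_0^x=x\in\real^d,
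\end{align}
driven by a standard Brownian motion $W$.
The drift $b$ may be unbounded, and is only assumed to be a measurable function of the past of the path.
Our subject is the probability density function (pdf) $p_t(x,\cdot)$ of $X_t^x$.

For Markovian equations with bounded H\"older continuous coefficients and elliptic noise, the pdf is constructed and estimated by the parametrix method (see \cite{Fr64,Fr75}).
Menozzi, Pesce and Zhang \cite{MePeZh} extended the Gaussian bounds to a class of Markovian drifts of linear growth.
For path--dependent coefficients, existence of a pdf can be proved by freezing the equation shortly before the terminal time.
This idea of Fournier and Printems \cite{FoPr10} was developed by Bally and Caramellino \cite{BaCa} and Romito \cite{Ro18}.
For bounded path--dependent drift and additive noise, Ba\~nos and Kr\"uhner \cite{BaKr16} found optimal pointwise bounds by stochastic control.

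A different approach treats \eqref{SDE_1} as a perturbation of the driftless equation
\begin{align}\label{SDE_2}
	\rd Y_t=\sigma(t,Y_t)\rd W_t,\quad Y_0=x.
\end{align}
Let $q$ be the transition density of $Y$, and $Z$ the Girsanov density which adds the drift $b$.
Then $p_t(x,y)=q(0,x;t,y)\e[Z_t\,|\,Y_t=y]$, and there is also a Duhamel formula involving $\nabla q$ (see Qian and Zheng \cite{QiZh04} and Makhlouf \cite{Ma16}).
Kusuoka \cite{Ku15,Ku17} obtained Gaussian two--sided bounds for bounded drift by estimating moments of $Z$ under the pinned diffusion.
For additive fractional noise, a related argument with Gaussian bridges is given in \cite{AGRT}.
Taguchi and Tanaka \cite{TaTa} proved both representations for path--dependent drift of linear growth.
Their central result, Theorem 3.4 in \cite{TaTa}, gives continuity and a Gaussian two--sided bound under sub--linear growth.
To prove it they apply It\^o's formula to the product $q(s,Y_s;t,y)Z_s^{\theta}$, using the Kolmogorov equation and the gradient estimate for $q$.
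They then transfer the result to the pinned diffusion and let $s$ tend to the pinning time.
Continuity and H\"older continuity are treated by separate arguments.

Our purpose is to replace these steps by one telescoping sum.
With $s_k:=(1-2^{-k})t$, the Markov property gives
\begin{align}\label{series_0}
	p_t(x,y)=q(0,x;t,y)+\sum_{k=1}^{\infty}\e\left[(Z_{s_k}-Z_{s_{k-1}})\,q(s_k,Y_{s_k};t,y)\right].
\end{align}
The increment of $Z$ has size $2^{-k/2}$ in $L^r$.
The factor $q$ has size $2^{kd/(2r)}$, times a Gaussian in $y$, in the dual space.
So the series converges geometrically as soon as $r>d$, which proves continuity and the upper bound together.
The same series for $1/Z$ gives the lower bound, and taking differences in $y$ gives H\"older continuity.
No derivative of $q$ enters the two--sided bound.
The gradient of $q$ in the starting point is needed only for the Duhamel formula, in whose statement it appears.

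Several ingredients are borrowed.
Deducing the lower bound from an upper bound for $1/Z$ by Schwarz's inequality is Kusuoka's device, also used in \cite{TaTa}.
Lemmas \ref{Lem_holder} and \ref{Lem_moment} below are shortened versions of Lemmas 3.8 and 3.6 in \cite{TaTa}, and we prove them in full.
Each term of \eqref{series_0} is the usual formula for a Markov bridge before its pinning time (see \cite{FiPiYo}).
Summing approximations over many time scales is in the spirit of \cite{FoPr10,BaCa}, where the solution itself is approximated.
Here we approximate only the weight $Z_t$ and keep the endpoint $Y_t$, which is why the estimates are pointwise.
We have not found this argument in the literature.

Section \ref{Sec_sde} lists the classical facts about \eqref{SDE_2} and derives the Girsanov formula.
Subsection \ref{Sub_exist} proves the two representations, subsection \ref{Sub_GB} the main theorem, and subsection \ref{Sub_Hol} H\"older continuity.
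No result of \cite{TaTa} is used.
We do not revisit its applications or its section on super--linear coefficients.

\subsection*{Notations}
The horizon $T>0$ is fixed.
For a continuous path $w$ we write $w_t^*:=\sup_{s\le t}|w_s|$, and $\|\cdot\|_r$ is the norm of $L^r(\p)$.
For $c>0$, let
\[
	g_c(x,y):=(2\pi c)^{-d/2}\exp\left(-\frac{|y-x|^2}{2c}\right).
\]
The symbol $\e$ denotes expectation on whichever probability space carries the process concerned.
Constants $C$ may change from line to line, but never depend on time or space variables.

\section{Weak solutions of SDEs with path--dependent drift}\label{Sec_sde}

We work under the hypotheses of \cite{TaTa}.

\begin{Ass}\label{Ass_1}
	The coefficients $b:[0,T]\times C([0,T];\real^d)\to\real^d$ and $\sigma:[0,T]\times\real^d\to\real^{d\times d}$ are measurable, and the following hold with $a:=\sigma\sigma^{\top}$.
	\begin{itemize}
		\item[(i)] $b(t,w)$ depends only on $(w_s)_{s\le t}$, and $|b(t,w)|\le K(1+w_t^*)$ for some $K>0$.
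		\item[(ii)] For some $\alpha\in(0,1]$, we have $|a(t,z)-a(s,z')|\le C(|t-s|^{\alpha/2}+|z-z'|^{\alpha})$.
		\item[(iii)] For some $\underline a,\overline a>0$, we have $\underline a|\xi|^2\le\langle a(t,z)\xi,\xi\rangle\le\overline a|\xi|^2$ for all $t,z,\xi$.
	\end{itemize}
\end{Ass}

The following facts concern only the driftless equation, and are also the starting point of \cite{TaTa}.
See \cite{StVa} for well--posedness, and Chapters 1 and 9 of \cite{Fr64} and Chapter 6 of \cite{Fr75} for the fundamental solution.
The lower bound is contained in Theorem 1.2 of \cite{MePeZh}, applied with zero drift and diffusion coefficient $a^{1/2}$.

\begin{Prop}\label{Prop_q}
	Under Assumption \ref{Ass_1} (ii) and (iii), equation \eqref{SDE_2} has a weak solution, unique in law.
	There is a continuous function $q(s,z;t,y)$, $0\le s<t\le T$, $z,y\in\real^d$, with the following properties.
	\begin{itemize}
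		\item[(i)] For every weak solution $Y$, with filtration $(\mf_t)$, and every bounded measurable $f$,
		\begin{align}\label{markov}
			\e[f(Y_t)\,|\,\mf_s]=\int_{\real^d}f(y)q(s,Y_s;t,y)\rd y.
		\end{align}
		\item[(ii)] There are $\widehat C_{\pm},\widehat c_{\pm}>0$ such that
		\begin{align}\label{bound_q}
			\widehat C_-g_{\widehat c_-(t-s)}(z,y)\le q(s,z;t,y)\le\widehat C_+g_{\widehat c_+(t-s)}(z,y).
		\end{align}
		\item[(iii)] As a function of $(s,z)\in[0,t)\times\real^d$, $q$ is of class $C^{1,2}$ and solves $\partial_sq+\frac12\sum_{i,j}a_{i,j}(s,z)\partial_{z_i}\partial_{z_j}q=0$.
		Moreover, for some $c_1\ge\widehat c_+$,
		\begin{align}\label{bound_grad}
			|\nabla_zq(s,z;t,y)|\le C(t-s)^{-1/2}g_{c_1(t-s)}(z,y).
		\end{align}
	\end{itemize}
\end{Prop}

From now on $(Y,W)$ is a weak solution of \eqref{SDE_2}.
Put $\mu(t,w):=\sigma(t,w_t)^{-1}b(t,w)$, so that $|\mu|^2\le|b|^2/\underline a$.
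With $\mu_t:=\mu(t,Y)$, define
\[
	Z_t(\theta):=\exp\left(\theta\int_0^t\langle\mu_s,\rd W_s\rangle-\frac{\theta^2}{2}\int_0^t|\mu_s|^2\rd s\right),\quad\theta\in\real,\qquad Z_t:=Z_t(1).
\]
The next result is Theorem 2.3 in \cite{TaTa}.
We include the standard argument for completeness.

\begin{Thm}\label{Thm_girsanov}
	Under Assumption \ref{Ass_1}, each $Z(\theta)$ is a martingale, and \eqref{SDE_1} has a weak solution, unique in law.
	If $F$ is a measurable functional of the path up to time $t\le T$, and $F\ge0$ or $F(Y)Z_t$ is integrable, then
	\begin{align}\label{girsanov}
		\e[F(X^x)]=\e[F(Y)Z_t].
	\end{align}
\end{Thm}

\begin{proof}
	Let $U$ be either $Y$ or a weak solution of \eqref{SDE_1}, and let $M:=\int_0^{\cdot}\sigma(s,U_s)\rd W_s$.
	Each coordinate of $M$ has quadratic variation at most $\overline aT$.
	With $\lambda:=1/(4d\overline aT)$, the exponential martingale inequality (\cite{ReYo}, Exercise IV.3.16) gives $\p((M_T^*)^2>u)\le2de^{-2\lambda u}$.
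	Integrating this bound, and applying Gronwall's inequality to $U$, we get
	\begin{align}\label{tail}
		\e\big[e^{\lambda(M_T^*)^2}\big]\le1+2d,\qquad 1+U_T^*\le e^{KT}(1+|x|+M_T^*).
	\end{align}
	Hence Novikov's condition for $\theta\mu(\cdot,U)$ holds on every sufficiently short interval.
	By Corollary 3.5.14 in \cite{KS}, the stochastic exponential of $\theta\int_0^{\cdot}\langle\mu(s,U),\rd W_s\rangle$ is a martingale on $[0,T]$.

	Taking $U=Y$ and $\theta=1$, Girsanov's theorem produces a weak solution of \eqref{SDE_1}.
	Taking $U=X^x$ and $\theta=-1$, it produces a probability $\mathbb Q$ under which $X^x$ solves \eqref{SDE_2}, and so has the law of $Y$.
	Moreover,
	\[
		\frac{\rd\p}{\rd\mathbb Q}=\exp\left(\int_0^T\langle a(s,X_s^x)^{-1}b(s,X^x),\rd X_s^x\rangle-\frac12\int_0^T|\mu(s,X^x)|^2\rd s\right),
	\]
	and $Z_T$ is the same functional of $Y$.
	Thus every weak solution satisfies \eqref{girsanov} with $t=T$, which implies uniqueness in law.
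	The case $t<T$ follows from the martingale property of $Z$.
\end{proof}

\section{PDF of the solution}\label{Sec_pdf}

\subsection{Existence and two representations}\label{Sub_exist}

We begin with Theorem 3.1 in \cite{TaTa}.
It is not needed for the existence of a continuous pdf or for the Gaussian bounds.

\begin{Thm}\label{Thm_rep}
	Under Assumption \ref{Ass_1}, $X_t^x$ has a pdf for each $t\in(0,T]$, and for almost every $y$,
	\begin{align}
		p_t(x,y)&=q(0,x;t,y)+\int_0^t\e\left[\langle\nabla_zq(s,X_s^x;t,y),b(s,X^x)\rangle\right]\rd s\label{rep_1}\\
		&=q(0,x;t,y)\,\e[Z_t\,|\,Y_t=y].\label{rep_2}
	\end{align}
\end{Thm}

\begin{proof}
	Let $f$ be bounded and measurable.
	By \eqref{girsanov}, $\e[f(X_t^x)]=\e[Z_tf(Y_t)]$, and conditioning on $Y_t$ gives \eqref{rep_2}.

	Write $h(s,y)$ for the integrand in \eqref{rep_1}.
	For $u<t$ the gradient of $q$ is bounded on $[0,u]\times\real^d$, so It\^o's formula and Proposition \ref{Prop_q} (iii) give
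	\begin{align}\label{ito}
		\e[q(u,X_u^x;t,y)]=q(0,x;t,y)+\int_0^uh(s,y)\rd s.
	\end{align}
	Integrate against $f(y)\rd y$ and let $u\uparrow t$.
	By \eqref{girsanov} and \eqref{markov}, the left side becomes $\e[Z_uf(Y_t)]$, which tends to $\e[Z_tf(Y_t)]$.
	On the right side we may pass to the limit, since $\int|h(s,y)|\rd y\le C(1+|x|)(t-s)^{-1/2}$ by \eqref{bound_grad} and \eqref{tail}.
	This gives \eqref{rep_1}.
\end{proof}

\subsection{Gaussian two--sided bound and continuity}\label{Sub_GB}

We now add the sub--linear growth condition.

\begin{Ass}\label{Ass_2}
	For every $\delta>0$ there is $K(\delta)>0$ such that $|b(t,w)|\le\delta w_t^*+K(\delta)$ for all $t\in[0,T]$ and all $w$.
\end{Ass}

Fix $p_1\in(1,\frac{d}{d-1})$, with no upper restriction if $d=1$, and let $r$ be its conjugate exponent.
The condition on $p_1$ says exactly that $r>d$.
Define
\[
	A_{\pm}=A_{\pm}(t,x):=1+t\sup_{0\le s\le t}\left\|Z_s^{\pm1}|b(s,Y)|^2\right\|_r.
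\]

\begin{Thm}\label{Thm_main}
	Under Assumptions \ref{Ass_1} and \ref{Ass_2}, the following hold for all $(t,x)\in(0,T]\times\real^d$.
	\begin{itemize}
		\item[(i)] The pdf $p_t(x,\cdot)$ has a continuous version, which equals the right side of \eqref{rep_1} at every $y$.
		\item[(ii)] There is $C>0$, depending only on $d,p_1,\underline a,\widehat C_{\pm},\widehat c_{\pm}$, such that this version satisfies, for all $y$,
		\[
			\frac{g_{\widehat c_-t/2}(x,y)}{CA_-}\le p_t(x,y)\le CA_+\,g_{p_1\widehat c_+t}(x,y).
		\]
		\item[(iii)] For every $\varepsilon>0$ there is $C_\varepsilon>0$, independent of $t,x,y$, such that
		\[
			C_\varepsilon^{-1}e^{-\varepsilon t|x|^2}g_{\widehat c_-t/2}(x,y)\le p_t(x,y)\le C_\varepsilon e^{\varepsilon t|x|^2}g_{p_1\widehat c_+t}(x,y).
		\]
	\end{itemize}
\end{Thm}

\begin{Rem}\label{Rem_compare}
	Theorem \ref{Thm_main} contains all of Theorem 3.4 in \cite{TaTa}, with the same Gaussian kernels and the same range of exponents.
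	Let $p_2,p_3>1$ satisfy $1/p_1+1/p_2+1/p_3=1$, that is, $1/p_2+1/p_3=1/r$.
	By H\"older's inequality,
	\[
		A_{\pm}\le(1\vee T)\left(1+\sup_{0\le s\le t}\Big\{\e\big[Z_s^{\pm p_2}\big]^{1/p_2}\max_{i=1,2}\e\big[|b(s,Y)|^{ip_3}\big]^{1/p_3}\Big\}\right),
	\]
	and the expression in parentheses is the factor in part (ii) of that theorem.
	Its part (iii) distinguishes three ranges of $t$.
	In each range, our $e^{\varepsilon t|x|^2}$ is replaced on either side by one of
	\[
		(1+|x|^2)\exp\big(c(1+|x|^2)t\big)\ \text{ for some }c>0,\qquad(1+|x|^2)\exp\left(\frac{|x|^2}{8p_2\widehat c_+T}\right).
	\]
	For $\varepsilon=c=1/(8p_2\widehat c_+T^2)$, both are at least $e^{\varepsilon t|x|^2}$ on all of $(0,T]$.
\end{Rem}

The first two lemmas do not involve the drift.

\begin{Lem}\label{Lem_holder}
	Let $c\ge\widehat c_+$.
	For $0\le s<t\le T$ and $\xi\in L^r$,
	\[
		\e\left[|\xi|\,g_{c(t-s)}(Y_s,y)\right]\le C\|\xi\|_r\left(\frac{t}{t-s}\right)^{d/(2r)}g_{p_1ct}(x,y).
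	\]
\end{Lem}

\begin{proof}
	The variable $G:=g_{c(t-s)}(Y_s,y)$ is at most $C(t-s)^{-d/2}$.
	By \eqref{bound_q} and the convolution of Gaussians, $\e[G]\le Cg_{ct}(x,y)$.
	Now combine $\e[|\xi|G]\le\|\xi\|_r\|G\|_{p_1}\le\|\xi\|_r\|G\|_\infty^{1/r}\e[G]^{1/p_1}$ with the identity $g_{ct}^{1/p_1}=Ct^{d/(2r)}g_{p_1ct}$.
\end{proof}

The next lemma is the heart of the proof.

\begin{Lem}\label{Lem_key}
	Let $(V_s)_{s\le t}$ be an adapted process and $A$ a number such that
	\begin{align}\label{increment}
		\|V_0\|_r\le A,\qquad\|V_u-V_s\|_r\le A\sqrt{(u-s)/t}\quad(0\le s\le u\le t).
	\end{align}
	Then there is a continuous function $\rho$ with $|\rho(y)|\le CA\,g_{p_1\widehat c_+t}(x,y)$ such that $\e[V_tf(Y_t)]=\int f(y)\rho(y)\rd y$ for all bounded measurable $f$.
\end{Lem}

\begin{proof}
	Let $s_k:=(1-2^{-k})t$, $D_0:=V_0$ and $D_k:=V_{s_k}-V_{s_{k-1}}$ for $k\ge1$.
	Then $\|D_k\|_r\le A2^{-k/2}$ and $V_t=\sum_kD_k$ in $L^r$.
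	As $D_k$ is $\mf_{s_k}$-measurable, \eqref{markov} gives
	\[
		\e[D_kf(Y_t)]=\int_{\real^d}f(y)\rho_k(y)\rd y,\qquad\rho_k(y):=\e\left[D_k\,q(s_k,Y_{s_k};t,y)\right].
	\]
	Each $\rho_k$ is continuous, because $q(s_k,\cdot\,;t,\cdot)$ is bounded and continuous.
	Since $t-s_k=2^{-k}t$, \eqref{bound_q} and Lemma \ref{Lem_holder} yield
	\[
		|\rho_k(y)|\le CA\,2^{-k(1-d/r)/2}g_{p_1\widehat c_+t}(x,y).
	\]
	As $r>d$, the series $\rho:=\sum_k\rho_k$ converges uniformly and in $L^1(\rd y)$, and its sum has the stated properties.
\end{proof}

It remains to check that $Z$ and $1/Z$ satisfy \eqref{increment}.
We first bound their moments, which is the only use of Assumption \ref{Ass_2}.

\begin{Lem}\label{Lem_moment}
	For $\theta\in\real$ and $\varepsilon>0$, we have $\e[Z_t^\theta]\le C_{\theta,\varepsilon}e^{\varepsilon t|x|^2}$ and $A_\pm\le C_\varepsilon e^{\varepsilon t|x|^2}$ for all $t\le T$ and all $x$.
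\end{Lem}

\begin{proof}
	Let $S:=(Y-x)_T^*$, so that $\e[e^{\lambda S^2}]\le1+2d$ by \eqref{tail}.
	By Assumption \ref{Ass_2}, for every $\delta>0$ there is $C_\delta$ with $|\mu_s|^2\le C_\delta+\delta(|x|^2+S^2)$.
	Put $\kappa:=|2\theta^2-\theta|$.
	Since $Z_t^{2\theta}=Z_t(2\theta)\exp\big((2\theta^2-\theta)\int_0^t|\mu_s|^2\rd s\big)$ and $\e[Z_t(2\theta)]=1$, Schwarz's inequality gives
	\[
		\e[Z_t^\theta]^2\le\e\Big[e^{\kappa\int_0^t|\mu_s|^2\rd s}\Big]\le e^{\kappa TC_\delta}e^{\kappa\delta t|x|^2}\e\big[e^{\kappa\delta TS^2}\big].
	\]
	The first claim follows by choosing $\delta$ with $\kappa\delta\le\varepsilon\wedge(\lambda/T)$.
	Next, \eqref{tail} gives $\||b(s,Y)|^2\|_{2r}\le C(1+|x|^2)$.
	So Schwarz's inequality and the first claim give $A_\pm\le1+Ct(1+|x|^2)e^{\varepsilon t|x|^2/2}\le C_\varepsilon e^{\varepsilon t|x|^2}$.
\end{proof}

\begin{Lem}\label{Lem_increment}
	The process $V=Z^{\pm1}$ satisfies \eqref{increment} with $A=CA_\pm$, where $C$ depends only on $r$ and $\underline a$.
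\end{Lem}

\begin{proof}
	We have $\rd Z_v=Z_v\langle\mu_v,\rd W_v\rangle$ and $\rd Z_v^{-1}=-Z_v^{-1}\langle\mu_v,\rd W_v\rangle+Z_v^{-1}|\mu_v|^2\rd v$.
	Put $I:=\int_s^uV_v|\mu_v|^2\rd v$.
	In both cases, on $[s,u]$ the drift of $V$ is at most $I$ and its quadratic variation is at most $V_t^*I$.
	By Minkowski's inequality, $\|I\|_r\le B\eta$, where $B:=A_\pm/(1\wedge\underline a)\ge1$ and $\eta:=(u-s)/t\le1$.
	Let $N:=\|V_t^*\|_r$.
	This is finite by Doob's inequality, since $V$ is a positive submartingale in $L^r$ by Lemma \ref{Lem_moment}.
	The Burkholder--Davis--Gundy and Schwarz inequalities give
	\begin{align}\label{bdg}
		\Big\|\sup_{s\le v\le u}|V_v-V_s|\Big\|_r\le c_r\sqrt{NB\eta}+B\eta.
	\end{align}
	For $s=0$ and $u=t$ this implies $N\le1+c_r\sqrt{NB}+B$, hence $N\le(4+c_r^2)B$.
	Substituting this in \eqref{bdg} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
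	Let $\rho_\pm\ge0$ be the continuous functions given by Lemma \ref{Lem_key} for $V=Z^{\pm1}$, so that
	\[
		\rho_\pm(y)\le CA_\pm\,g_{p_1\widehat c_+t}(x,y).
	\]
	By \eqref{girsanov}, $\rho_+$ is a pdf of $X_t^x$.
	This proves the existence of a continuous version and the upper bound in (ii).

	For every ball $\mathcal O$, Schwarz's inequality gives $\p(Y_t\in\mathcal O)^2\le\e[Z_t\1_{\mathcal O}(Y_t)]\,\e[Z_t^{-1}\1_{\mathcal O}(Y_t)]$.
	Dividing by the squared volume and shrinking $\mathcal O$ to $y$, we obtain
	\[
		q(0,x;t,y)^2\le\rho_+(y)\rho_-(y)\le CA_-t^{-d/2}\rho_+(y).
	\]
	The lower bound in (ii) now follows from \eqref{bound_q} and $t^{d/2}g_{ct}^2=(4\pi c)^{-d/2}g_{ct/2}$.
	Part (iii) follows from (ii) and Lemma \ref{Lem_moment}.

	Finally we identify $\rho_+$ with the right side of \eqref{rep_1} at every point.
	For fixed $t$ and $x$, the norm $\|Z_sb(s,Y)\|_r$ is bounded in $s$, by Lemma \ref{Lem_moment} and \eqref{tail}.
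	So \eqref{girsanov}, \eqref{bound_grad} and Lemma \ref{Lem_holder} show that $\sup_y|h(s,y)|$ is bounded by a multiple of the integrable function $(t-s)^{-(1+d/r)/2}$.
	Thus the right side of \eqref{rep_1} is the uniform limit, as $u\uparrow t$, of the continuous functions \eqref{ito} of $y$.
	It is therefore continuous, and since it equals $\rho_+$ almost everywhere, it does so everywhere.
\end{proof}

\begin{Rem}
	Only the last paragraph uses Proposition \ref{Prop_q} (iii), and Assumption \ref{Ass_1} (ii) is never used directly.
	Hence the continuity of the pdf and the bounds (ii) and (iii) hold for every bounded, measurable and uniformly elliptic $\sigma$ for which \eqref{SDE_2} is weakly well--posed and has a continuous transition density satisfying \eqref{markov} and \eqref{bound_q}.
\end{Rem}

\subsection{H\"older continuity}\label{Sub_Hol}

The series in Lemma \ref{Lem_key} also transfers regularity in $y$ from $q$ to $p$.

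\begin{Thm}\label{Thm_holder}
	In addition to Assumptions \ref{Ass_1} and \ref{Ass_2}, let $\sigma(t,\cdot)$ be of class $C^2$, with first and second derivatives bounded uniformly in $t$.
	For $\gamma\in(0,1)$ and $\varepsilon>0$ there are $C,c>0$ such that, for all $t\in(0,T]$ and $x,y,y'\in\real^d$,
	\[
		|p_t(x,y)-p_t(x,y')|\le Ce^{\varepsilon t|x|^2}\frac{|y-y'|^\gamma}{t^{\gamma/2}}\left\{g_{ct}(x,y)+g_{ct}(x,y')\right\}.
	\]
\end{Thm}

\begin{proof}
	Write $\tau=t-s$.
	For such $\sigma$, Theorem 1.2 (iv) in \cite{MePeZh}, with zero drift, states that $|\nabla_yq(s,z;t,y)|\le C\tau^{-1/2}g_{c_2\tau}(z,y)$ for some $c_2$, which we may take larger than $\widehat c_+$.
	It follows that
	\[
		|q(s,z;t,y)-q(s,z;t,y')|\le C\frac{|y-y'|^\gamma}{\tau^{\gamma/2}}\left\{g_{2c_2\tau}(z,y)+g_{2c_2\tau}(z,y')\right\}.
	\]
	Indeed, if $|y-y'|\ge\sqrt\tau$ this is a consequence of \eqref{bound_q}.
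	Otherwise use the mean value theorem, together with $g_{c_2\tau}(z,\zeta)\le Cg_{2c_2\tau}(z,y)$ for $|\zeta-y|\le\sqrt\tau$.

	Choose $r>d/(1-\gamma)$ and put $c:=2p_1c_2$.
	By Lemmas \ref{Lem_holder} and \ref{Lem_increment}, the terms of the series in Lemma \ref{Lem_key}, for $V=Z$, satisfy
	\[
		|\rho_k(y)-\rho_k(y')|\le CA_+2^{-k(1-\gamma-d/r)/2}\frac{|y-y'|^\gamma}{t^{\gamma/2}}\left\{g_{ct}(x,y)+g_{ct}(x,y')\right\}.
	\]
	Sum over $k$ and apply Lemma \ref{Lem_moment}.
\end{proof}

\begin{Rem}
	With $\varepsilon$ as in Remark \ref{Rem_compare}, this gives the explicit estimates in part (ii) of the theorem in subsection 3.9 of \cite{TaTa}, without the mixed derivatives $\nabla_z\nabla_yq$ used there.
	Part (i) of that theorem has a moment prefactor which vanishes for $b=0$, and so needs an additive constant.
	The proof above gives that estimate with the prefactor $A_+$ instead.
\end{Rem}

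\end{document}
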